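# Critical scaling of percolation in two-dimensional lattices with arbitrary distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang and Yu [arXiv:1903.11790] placed percolation in distorted square, triangular and honeycomb lattices in the ordinary universality class by simulating one parameter set for each lattice. Their analysis presupposes finite-size scaling, whose known proofs need positive correlations that this model lacks. We prove the scaling theory for all three lattices and for every distortion and connection threshold with $p_c<1$. The transition is sharp and continuous. Up to constant factors, the slope of the wrapping probability and the order parameter at $p_c$ determine the correlation length, percolation probability, mean cluster size and critical pair connectivity, through the same relations as in ordinary percolation. Two cluster-counting exponents are found exactly and have their ordinary values. We also obtain $0<\beta/\nu\le1/2$, $\beta\le1$ and $\nu\ge1+\beta/2$, and show that the distortion is irrelevant in the sense of Harris. The values $\nu=4/3$ and $\beta=5/36$ themselves are not proved.

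## 1. Introduction

Percolation [1] is the basic example of a geometric phase transition, and its critical exponents are expected to depend only on the dimension [2]. In the plane, $\nu=4/3$ and $\beta=5/36$ were proved for site percolation on the triangular lattice [3]. Cardy's formula has recently been obtained for Voronoi percolation and square-lattice bond percolation (see [4]). To our knowledge, the exponents are still unproved for ordinary site percolation on the square and honeycomb lattices.

For those lattices, the rigorous description of the transition is Kesten's scaling theory [5,6]. It has been extended to Voronoi percolation [7] and the random-cluster model [8]. All these proofs use the FKG inequality, as do the general crossing theorem of Köhler-Schindler and Tassion [9] and a recent continuity criterion [10]. Without FKG, crossing estimates and sharpness are known in special cases [11,12], but we know of no proof of the scaling relations.

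Mitra, Saha and Sensharma [13] introduced a model in which the sites are randomly shifted and only short bonds connect. Jang and Yu [14] measured $1/\nu\approx0.75$ and $\beta/\nu\approx0.103$ for it on three lattices, and Bhowmik et al. [15] later found data collapse with the ordinary exponents for a bond version. The evidence is entirely numerical. A shift that shortens one bond tends to lengthen the opposite one, so FKG is unavailable, and the theorems above do not even give continuity of the transition.

In this work we prove the scaling relations for this model, with no smallness assumption on the distortion. In particular, the five estimators of [14] measure the true exponents of the infinite system.

## 2. Methods

### 2.1 Model and notation

Each site $v$ of the square, triangular or honeycomb lattice, with bond length 1, is shifted by an independent vector $u_v$. We assume only that the law of the shifts is invariant under the symmetries of the lattice. This covers the uniform law on a scaled Wigner–Seitz cell used in [14], for every distortion parameter $\alpha$.

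A nearest-neighbor bond is *short* if its shifted endpoints are at distance less than $d$. Each site is independently occupied ($\omega_v=1$) with probability $p=1-q$. Clusters consist of occupied sites joined by short bonds. We write $P$ for the joint law and $P^u$ for the law given the shifts. The latter is a product measure and satisfies Harris's inequality.

Fix a site $o$. Let $\theta(p)$ be the probability that its cluster is infinite, and let $p_c=\inf\{p:\theta(p)>0\}$. Path counting gives $p_c\ge1/5$. **We assume $p_c<1$.** A Peierls argument proves this when long bonds are rare, and simulation indicates it for the parameters of [14].

Draw the occupied sites, and the short bonds between them, at their undistorted positions. Call this set *black* and its complement *white*. A path is a continuous curve, not necessarily simple. An annulus contains a circuit of one color exactly when the other color does not cross it. The colors in a region depend only on the labels $(u_v,\omega_v)$ within distance 1 of it. Put $\mathcal A(z,s)=\{z':s\le|z'-z|\le2s\}$, and place the origin at a center of full symmetry.

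On the torus with $L\times L$ unit cells and $N$ sites, the homology classes of black cycles generate a group $H\subset\mathbb Z^2$. Let $W_e(p,L)$ be the probability that $H\ne0$, and $W_b(p,L)$ the probability that both coordinate projections of $H$ are nonzero. We write $W$ for either one and $W'$ for $dW/dp$.

For a small absolute constant $a_0$, define the correlation length
$$\xi(p)=\min\{n\in\mathbb N,\ n\ge10:\ \text{some color crosses }\mathcal A(0,n)\text{ with probability}\le a_0\}.$$
If a color crosses $\mathcal A(0,n)$ with probability at most $2a_0$, then
$$P(\text{this color joins a given disc of radius } n\text{ to distance }R)\le Ce^{-cR/n}.\tag{1}$$
Indeed, such a path crosses a chain of $k\ge cR/n$ independent translates of the annulus, and there are at most $C^k$ chains.

For black, (1) forces $\theta=0$. For white, it excludes large white circuits and forces $\theta>0$. Crossing probabilities are continuous and monotone in $p$. Hence $\xi(p_c)=\infty$, and $\xi(p)$ increases to $\infty$ as $p\to p_c$ from either side. The decaying color is black below $p_c$ and white above it.

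Fix a compact interval $J\subset(0,1)$ with $p_c$ in its interior. Unless stated otherwise, $p\in J$ and all lengths are at most $M\xi(p)$, with $M$ arbitrary but fixed. Constants, including those in $\lesssim$ and $\asymp$, depend only on the model, $J$ and $M$. We suppress rounding errors of bounded size.

We use three standard inequalities for independent variables.

* **Efron–Stein.** $\operatorname{Var}f\le\sum_iE(f-f_i)^2$ whenever $f_i$ does not depend on variable $i$.
* **OSSS** [16]. Suppose an algorithm determines an event $A$ and reveals variable $i$ with probability $\delta_i$. Then $P(A)(1-P(A))\le\sum_i\delta_i\mathrm{Inf}_i$, where $\mathrm{Inf}_i$ is the probability that resampling variable $i$ changes $1_A$.
* **BKR** [17]. The probability that $A$ and $B$ are certified by disjoint sets of variables is at most $P(A)P(B)$.

### 2.2 Two substitutes for FKG

The first substitute concerns white events. It is related to the generalized Harris lemma of Bollobás and Riordan [18].

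**Lemma 1.** *Let $\kappa=(1+p)/q$. If $A$ is a decreasing event of the black set in a bounded region, then*
$$E\big[P^u(A)^{-1/\kappa}\big]\le1/P(A).$$

*Proof.* We first check that, for $0\le t\le1$,
$$(q+p(1-t)^\kappa)^{-1/\kappa}\le1+pt.\tag{2}$$
The function $(q+p(1-t)^\kappa)(1+pt)^\kappa$ equals 1 at $t=0$. Its derivative has the sign of $q-(1-t)^{\kappa-1}(q+2pt)$. This is nonnegative because $(1-t)^{\kappa-1}\le e^{-2pt/q}$ and $q+2pt\le qe^{2pt/q}$.

We use only two properties of $A$: vacating a site cannot destroy it, and the shift of a vacant site is irrelevant. Both persist when a label is fixed, so we can induct on the number of sites. The case of no sites is trivial.

Choose a site $v$. Write $a=P(A\mid\omega_v=0)$ and $a(1-t)=P(A\mid\omega_v=1,u_v)$, where $t=t(u_v)\in[0,1]$. The functional $F\mapsto(EF^{-1/\kappa})^{-\kappa}$ is superadditive, by the reverse Minkowski inequality. Apply it to the shifts other than $u_v$, and then use the induction hypothesis and (2):
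$$E[P^u(A)^{-1/\kappa}]\le\frac{E(q+p(1-t)^\kappa)^{-1/\kappa}}a\le\frac{1+pEt}{a}\le\frac1{a(1-pEt)}=\frac1{P(A)}.\qquad\square$$

Markov's inequality now gives
$$P\big(P^u(A)<b\big)\le b^{1/\kappa}/P(A).\tag{3}$$

The second substitute adapts the variance argument of Ahlberg, Griffiths, Morris and Tassion [19], using an exploration bound from [20].

**Lemma 2.** *Suppose every $\mathcal A(z,s)$ with $C\le s\le\sqrt n$ contains a white circuit with probability at least $c$. Let $A$ be determined by the clusters of diameter at least $n/K$ formed by the sites in a disc of radius $Kn$. Then $\operatorname{Var}P^u(A)\to0$ as $n\to\infty$, uniformly for fixed $K$.*

*Proof.* Put $I_v=P^u(A\mid\omega_v=1)-P^u(A\mid\omega_v=0)$. Since $P^u(A\mid\omega_v=0)$ does not depend on $u_v$, Efron–Stein gives
$$\operatorname{Var}P^u(A)\le\sum_vE I_v^2.\tag{4}$$

Take a randomly translated square grid of spacing $n/(2K)$ and explore the clusters that come within distance 2 of its lines. This determines $A$. Given $u$, site $v$ is revealed with probability $\delta_v\le C_Kn^{-1/2}+Y_v$. Here $Y_v$ is the $P^u$-probability of a black path from within distance 2 of $v$ to distance $\sqrt n$.

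Unrevealed variables are independent of the outcome, and the centered revealed variables are martingale differences. Hence
$$pq\sum_vI_v^2=E^u\Big[1_A\sum_{v\text{ revealed}}I_v(\omega_v-p)\Big]\le\Big(pq\sum_v\delta_vI_v^2\Big)^{1/2},\tag{5}$$
so $pq\sum_v I_v^2\le\max_v\delta_v$.

The variable $Y_v$ is at most a product of $(\log n)/4$ independent variables $Y$, namely the $P^u$-probabilities of black crossings of annuli $\mathcal A(v,4^k)$. By (3), $EY^m\le(1-b)^m+b^{1/\kappa}/c$. Choose $b$, and then $m$, so that this is at most $e^{-12}$. Then $EY_v^m\le n^{-3}$, and $E\max_vY_v\le(C_K/n)^{1/m}\to0$. $\square$

A *path event* is the existence of a path of a given color in a given family of curves. Harris's inequality for $P^u$, together with (3), gives the following property for white.

**(G)** If each of $k$ path events has probability at least $a$, their intersection has probability at least $b(k,a)>0$.

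Once white circuits are available, Lemma 2 gives (G) for black, with $b=(a/2)^k/2$. In that case the paths must have diameter comparable to a large scale $n$ and lie in a disc of radius $O(n)$.

### 2.3 Circuits below the correlation length

The passage between scales in the next proof follows the cascade idea of [9]. We work with bounding boxes, so that (G) suffices and no quarter-turn symmetry is needed.

**Lemma 3.** *For $C\le s\le M\xi(p)$, every $\mathcal A(z,s)$ contains a circuit of a prescribed color with probability at least $c$.*

*Proof.* We run the argument first for white and then for black.

Choose two mirror lines through the origin, at angle $45^\circ$ for the square lattice and $30^\circ$ otherwise. Each has an orthonormal frame whose axes it exchanges. Let $(x,y)$ be the first frame, and put $\Lambda_r=[-r,r]^2$. Set $\delta=10^{-2}$, $\epsilon=10^{-4}$ and $K=10^4$.

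A path within distance $10n$ of the origin is *lopsided at scale $n$* if, in one of the two frames, the sides of its bounding box differ by at least $\epsilon n$. Let $\lambda(n)$ be the probability that such a path of the given color exists. We use the scales $n_j=K^jn_0<\xi/2$, with $n_0$ a large integer.

*Step 1: lopsided paths give circuits.* Suppose $\lambda(n)\ge a$. Round the sides of the bounding box to a grid of mesh $\epsilon n/10$. By the pigeonhole principle and symmetry, there are $w,w'\le21n$ with $w-w'\ge\epsilon n/2$ and the following property. In one of the frames, every $w\times w'$ rectangle and every $w'\times w$ rectangle is crossed lengthwise with probability at least $ca$.

Two horizontal rectangles overlapping in a $w'\times w'$ square have their crossings joined by the crossing of a vertical one. Each such step advances by $w-w'$. By (G), we obtain crossings of longer rectangles in both directions. These give circuits in $\mathcal A(z,s)$, for $100n\le s\le K'n$, with probability at least $c(a,K')$.

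*Step 2: a geometric fact.* Let $\Gamma$ be a path that is not lopsided and whose bounding box has longer side $n$. For $z\in\Gamma$, put
$$\rho_1(z)=\max_\Gamma|x-x(z)|,\qquad\rho_2(z)=\max_\Gamma|y-y(z)|.$$
We claim that $|\rho_1(z)-\rho_2(z)|\ge\delta n$ for some $z$.

Suppose not, and center the box at the origin. Then $\big||x|-|y|\big|<2\delta n$ along $\Gamma$. So $\Gamma$ has a subpath on which $\max(|x|,|y|)$ ranges over $[n/4,n/2]$. This subpath is within Hausdorff distance $2\delta n$ of a diagonal segment of length $\sqrt2\,n/4$. The segment makes an angle of at most $15^\circ$ with an axis of the second frame. In that frame, the sides of the subpath's box therefore differ by at least $n/4-8\delta n$. Thus the claim holds whenever $\Gamma$ has no lopsided subpath, which is the only case we use.

*Step 3: long paths containing small square paths.* We define numbers $\rho(n_j)\in[n_j/3,n_j]$ successively, taking $\rho(n_j)=n_j$ when no value is specified below. A *square path at scale $m$* is a path whose bounding box has each side within $2\epsilon m$ of the corresponding side of $\Lambda_{\rho(m)}$. A *wall at scale $n$* is a path in
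$$\Lambda_{2n}\cap\{|y|\le\rho(n)-\delta n/4\}$$
that reaches $x\ge\rho(n)+\delta n/4$.

Let $n=Km$, and suppose $\lambda(m),\lambda(n)\le c_2$ for a small constant $c_2$. We claim that $\rho(n)$ can be chosen so that
$$P(\text{some wall at scale }n\text{ contains a square path at scale }m)\ge c_1,\tag{6}$$
where $c_1>0$ does not depend on $c_2$.

With probability at least $a_0$, the annulus $\mathcal A(0,2n)$ is crossed. This gives a path $\Gamma$ whose box has longer side $n$. At a cost $CK^2c_2\le a_0/2$, exclude lopsided paths at scale $n$, and also at scale $m$ around $O(K^2)$ centers covering the annulus.

Take $z$ from Step 2, and a subpath through $z$ whose box has longer side $2\rho(m)$. Its shorter side is at least $2\rho(m)-\epsilon m$. Apply the pigeonhole principle to three data:

* the direction in which $\max(\rho_1,\rho_2)$ is attained;
* a multiple $\rho(n)$ of $\delta n/3$ that lies between $\rho_1$ and $\rho_2$, at least $\delta n/3$ from both;
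* the center of the small box, to precision $\epsilon m/2$.

A lattice symmetry makes the direction $+x$ and moves the small box to the origin. The point $z$ then lies in $\Lambda_{2m}$, and $2m\le\delta n/12$. This proves (6).

*Step 4: the cascade.* Decrease $c_2$ so that $c_2<b(3,c_1/2)$. Fix $j$. Let $i\le j$ be the last index with $\lambda(n_i)>c_2$, or let $i=0$ if there is none. Put $D=\Lambda_{2n_{i+1}}$, and let $V_n$ be the event that a wall at scale $n$ meets $D$. We claim that
$$P(V_{n_k})\ge c_1/2\qquad(i+2\le k\le j).\tag{7}$$

For $k=i+2$ this follows from (6), because square paths at scale $n_{i+1}$ lie in $D$. Assume (7) at $m=n_k$, with $k<j$. Let $F$ be the event that some square path at scale $m$ avoids $D$. This is a path event.

Suppose that $F$, $V_m$ and the image of $V_m$ under $z\mapsto-z$ all occur. The two walls, joined by a segment in $D$, must cross the square path. The square path avoids $D$, so it meets a wall. Their union is traced by a path whose width exceeds its height by at least $\delta m/4-6\epsilon m\ge\epsilon m$. This path is lopsided.

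Since $\lambda(m)\le c_2$, property (G) forces $P(F)<c_1/2$. Outside $F$, the event in (6) implies $V_{Km}$. This proves (7).

*Step 5: conclusion.* Given a large $s$, take the largest admissible $j$ with $100n_j\le s$. Then $s/n_j$ is bounded. If $j-i$ is bounded, then $i>0$ and Step 1 applies at scale $n_i$.

Suppose that $j-i$ is large and the color is white. A circuit around $D$, of diameter $O(n_i)$, has probability bounded below. This follows from Step 1 if $i>0$, and by vacating a bounded set of sites if $i=0$. The circuit joins two opposite walls at scale $n_j$ into a lopsided path. So (7) and (G) give $\lambda(n_j)\ge c$, and Step 1 applies at scale $n_j$.

For black, the white circuits just constructed give $P(V_{n_j})\le C(n_i/n_j)^c$. By (7), $j-i$ is bounded. $\square$

### 2.4 Gluing arms

Subdivide the lattice barycentrically and consider the cells dual to the resulting triangulation. A site cell is black if the site is occupied. A bond cell is black if the bond is short. A face cell is always white. Three cells meet at each corner, and under $P^u$ the cell colors are independent. The cells give the same clusters as before, and long monochromatic paths in the two drawings follow each other within bounded distance. *Interfaces* are the curves separating black cells from white cells.

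Let $D_n$ be a simply connected union of cells approximating the disc of radius $n$ about $o$.

* $\pi_1(r,R)$ is the probability of a black crossing of $D_R\setminus D_r$.
* $\pi_4(r,R)$ is the probability of four crossings of alternating colors. Equivalently, two distinct black clusters of the annulus cross it.
* $\pi_j(R)$ is defined in the same way with the cell of $o$ in place of $D_r$. For $j=1$ we also require $o$ to be occupied.

We put $\pi_j(r,R)=1$ for $r\ge R$. If at most one black cluster crosses an annulus, any black path passing through its hole can be rerouted inside the annulus. So the labels in the hole can affect $H$, or a connection between outside points, only when there are four arms.

**Good shifts.** Let $2c_*$ be the lower bound in Lemma 3. Fix $h>0$ and a region $U$ of diameter $O(n)$. Consider the annuli $\mathcal A(z,s)\subset U$ with $s=2^{-k}n\ge hn$, $k\ge0$, and $z\in(s/2)\mathbb Z^2$. Call $u$ *good* if, for both colors, each of these contains a circuit with $P^u$-probability at least $c_*$. By Lemma 2 and duality,
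$$\varepsilon_n:=P(u\text{ is not good})\to0\qquad(n\to\infty,\ h\text{ fixed}).$$

Circuits in $\mathcal A(z,s)$ and $\mathcal A(z',s)$ intersect when $|z-z'|=3s/2$. So, for good $u$, a prescribed curve or tree well inside $U$ is traced by a chain of circuits of a prescribed color, within a tube of radius $4s$, with probability at least $c(s/n)$. Nested circuits also show that an arm from distance $tn$ to distance $n/10$ has probability $O(t^c)$ for $t\ge h$, with constants independent of $h$.

**First bounds.** Tracing cycles in both directions, in black or in white, gives
$$c\le W(p,L)\le1-c.\tag{8}$$

Partition the torus into blocks of diameter about $r$. Explore, block by block, the clusters that meet a randomly translated boundary of the fundamental domain. This determines $H$. By Lemma 3, each block is revealed with probability $O((r/L)^c)$. A block has influence at most $\pi_4(Cr,L/4)$, and a single site has influence at most $2\pi_4(L/4)$. By OSSS and (8),
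$$\pi_4(r,R)\gtrsim(r/R)^{2-c}\quad(C\le r\le R),\qquad\pi_4(R)\gtrsim R^{-2+c}.\tag{9}$$

A black circuit in $\mathcal A(o,2R)$ passes through one of $O(R/r)$ fixed discs of radius $r/2$. It provides two site-disjoint arms from that disc. As in [21], BKR gives the lower bound in
$$(r/R)^{1/2}\lesssim\pi_1(r,R)\lesssim(r/R)^c.\tag{10}$$
White circuits give the upper bound.

**Lemma 4.** *For $j\in\{1,4\}$, each fixed $K$, and $r\le R$,*
$$\pi_j(R)\lesssim\pi_j(4R),\qquad\pi_j(r)\,\pi_j(Kr,R)\lesssim\pi_j(R).\tag{11}$$
*Let $g(p,L)$ be the probability that the cycles in the cluster of $o$ on the torus generate a group of rank two. Then*
$$W'(p,L)\asymp L^2\pi_4(L),\qquad g(p,L)\asymp\pi_1(L).\tag{12}$$

*Proof.* We follow Kesten's separation scheme [5], in the interface form used in [22]. Conditioning on arms biases the shifts, as it biases the tessellation in [7]. Step 3 controls this bias. Take $j=4$ first. Let $U=\{n/3\le|z-o|\le12n\}$ and $h=t/100$, where $t$ is small.

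*Step 1: interfaces end far apart.* We claim that, for good $u$, the probability that two interfaces crossing $D_n\setminus D_{n/2}$ end on $\partial D_n$ within angle $t$ of each other is $O(t^c)$.

It suffices to treat endpoints within $n/8$ of a fixed point $x\in\partial D_n$. Let $Q$ be a simply connected union of cells approximating the part of $D_n$ within $n/4$ of $x$. Split its boundary into the arc $I$ on $\partial D_n$ and the remaining arc $I'$. Reveal the cells along $I'$ in order, and follow each interface encountered to its end.

Suppose an interface $\Gamma$ has just ended at a point $z\in I$ within $n/8$ of $x$. On the far side of $\Gamma$, the only revealed cells are those lining $\Gamma$, and they all have one color. Any later interface from $I'$ to $I$ is therefore lined by a path of unrevealed cells of the other color. Hence the conditional probability that a later interface ends within $2tn$ of $z$ is $O(t^c)$. The conditional probability that one ends within $n/8$ of $x$ is at most $1-c$. The expected number of points $z$ is thus bounded, and the claim follows.

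*Step 2: separated arms extend.* Reveal the cells adjacent to the cell of $o$. Follow every interface that starts there until it returns or reaches $\partial D_n$. The crossing interfaces divide $\partial D_n$ into arcs.

Cut the annulus along all the revealed interfaces, and consider the component $G$ adjacent to a given arc. Its revealed cells form a monochromatic chain, which we call its *lining*. The lining touches the cell of $o$ and covers the part of $\partial G$ outside the arc. Give the arc the color of its lining. These colors alternate around $\partial D_n$. Let $\mathrm{Sep}_t(n)$ be the event that there are four arcs, of alternating colors in cyclic order, each subtending an angle of at least $t$.

Assume that $\mathrm{Sep}_t(n)$ occurs and $u$ is good. Take disjoint tubes $T_1,\dots,T_4$ outside $D_n$, starting at the midpoints of the four arcs. We claim that, with conditional probability at least $c(t)$, each lining is continued in its own color along its tube.

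To see this, prolong $T_i$ into $D_n$, run it along the circle of radius $0.9n$, and end it at the midpoint of another of the four arcs. Resample the revealed cells. The prolonged tube is then traced in the color of arc $i$ with probability at least $c(t)$. The tracing path enters $G_i$ and must hit its lining. Until it does so, it uses only unrevealed cells of $G_i\cup T_i$, so this portion is present in the original configuration. The four sets $G_i\cup T_i$ are disjoint. The four continuation events are therefore conditionally independent, which proves the claim.

Let each tube fork and cross $\partial D_{4n}$ at two points an angle $1/5$ apart. No crossing interface can end between the prongs, so $\mathrm{Sep}_{1/10}(4n)$ occurs. If we start from $\mathrm{Sep}_{1/10}(n)$, we can use tubes of a fixed relative width, and the resulting constant does not depend on $t$.

*Step 3: averaging over the shifts.* Put $a(n)=\pi_4(n)$ and $b(n)=P(\mathrm{Sep}_{1/10}(n))$. The arms in $D_{n/4}$ are independent of goodness and of the event in Step 1. Steps 1 and 2 therefore give
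$$a(n)\le C_1b(4n)+\zeta\,a(n/4),\qquad b(n)\le C_0b(4n)+\varepsilon_na(n/4).\tag{13}$$
Here $\zeta=Ct^c+2\varepsilon_n$ and $C_1=C_1(t)$, while $C_0$ does not depend on $t$. Choose $t$, and then a minimal scale, so that $\zeta\le\min\{1/(4C_0),1/40\}$ and $\varepsilon_n\le1/(4C_1)$.

Suppose $a(n/4)\le2C_1b(n)$. The second inequality in (13) gives $b(n)\le2C_0b(4n)$. The first then gives
$$a(n)\le2C_1b(4n).\tag{14}$$
So (14) propagates from each scale to the next. It also holds whenever $a(n)\ge a(n/4)/20$. By (9), this occurs within a bounded number of steps of the minimal scale, since $20>16$. Thus (14) holds for all $n\ge C$.

Now apply the same three steps inward, exploring from $\partial D_R$. Let $\tilde b(n)$ be the probability of the corresponding separated event on $\partial D_n$. The first bound in (9) starts the iteration within a bounded number of steps of $R$. We obtain
$$\pi_4(4n,R)\lesssim\tilde b(n)\qquad(C\le n\le R/C).\tag{15}$$

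For $j=1$, take the separated event to be the arm event itself. On good shifts, Harris's inequality extends an arm by a circuit and a tube. This gives (13), and hence (14) and (15), in the same way.

*Step 4: gluing.* Since $b\le a$, (14) gives the first part of (11). Next, join separated arms on $\partial D_n$ and $\partial D_{4n}$ by tubes, applying Step 2 at both ends. For $C\le n\le R/C$,
$$\pi_j(R)\ge c\big[b(n)\tilde b(4n)-\varepsilon_n\pi_j(n/4)\pi_j(16n,R)\big]\gtrsim\pi_j(n/4)\pi_j(16n,R).$$
Together with the first part of (11) and monotonicity, this gives the second part.

By Russo's formula, $W'=N\,P(o\text{ is pivotal})\le N\pi_4(L/4)$. For the reverse bound, take separated arms at $n=L/100$. Join the black arms by a tube winding in the first direction. Join the white arms by a disjoint tube winding in the second.

* For $W_e$, add a white cycle parallel to the black tube.
* For $W_b$, add a black cycle parallel to the white tube.

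Tubes of different colors can be kept disjoint, and in both cases $o$ is pivotal. With goodness now required throughout the torus outside $D_{n/3}$, the construction has probability at least $c[b(n)-\varepsilon_na(n/4)]\gtrsim\pi_4(L)$.

Joining one arm to black cycles in both directions gives $g\gtrsim\pi_1(L)$ in the same way. Finally, $g\le\pi_1(L/4)$. $\square$

Combining (9), (10) and (11), we obtain for $r\le R$
$$r^2\pi_4(r)\lesssim(r/R)^cR^2\pi_4(R),\qquad\pi_1(r)\lesssim(R/r)^{1/2}\pi_1(R).\tag{16}$$

## 3. Results and discussion

The order parameter $\Omega(p,L)$ is the expected size of the largest cluster on the torus, divided by $N$. Put
$$\Omega(L)=\Omega(p_c,L),\qquad S(L)=W_e'(p_c,L).$$
Let $\tau_p(v)$ be the probability that $o$ and $v$ belong to the same finite cluster, and let $\chi(p)=\sum_v\tau_p(v)$. Write $W^u$ for the wrapping probability given the shifts.

**Theorem.** *Take any of the three lattices, any symmetric law of independent shifts, and any $d$ for which $p_c<1$. The following statements hold for all sufficiently large lengths.*

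**(a) The transition.** *We have $\theta(p_c)=0$, $\xi(p)<\infty$ for $p\ne p_c$, and $c\le W(p_c,L)\le1-c$.*

**(b) The estimators.** *For both $W=W_e$ and $W=W_b$,*
$$\max_pW'(p,L)\asymp W'(p_c,L)\asymp S(L).$$
*Every maximum point lies within $C/S(L)$ of $p_c$.*

**(c) Scaling relations.** *At criticality, $\tau_{p_c}(v)\asymp\Omega(|v-o|)^2$. For $p\ne p_c$ close to $p_c$, with $\xi=\xi(p)$,*
$$|p-p_c|\asymp\frac1{S(\xi)},\qquad\chi(p)\asymp\xi^2\Omega(\xi)^2,\qquad\theta(p)\asymp\Omega(\xi)\ \text{ if }p>p_c.$$

**(d) Bounds.**
$$L^{-1/2}\lesssim\Omega(L)\lesssim L^{-c},\qquad\Omega(L)^{-1}\lesssim S(L)\lesssim L\,\Omega(L)^{1/2}.$$

**(e) Irrelevance of the distortion.** *$\operatorname{Var}W^u(p_c,L)\le L^{-2+o(1)}S(L)^2$, which tends to zero at least as fast as a power of $L$.*

**(f) Two exact exponents.** *At $p_c$, the number of clusters of diameter at least $n$ is $\asymp n^{-2}$ per site. In a half-plane whose edge is parallel to a lattice translation, the number of such clusters coming within distance 2 of the edge is $\asymp n^{-1}$ per unit length.*

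### 3.1 Wrapping probabilities

The derivative $W''$ is a sum, over pairs $v\ne w$, of expected mixed differences of the wrapping indicator. Let $r$ be the distance between $v$ and $w$. A nonzero difference requires four arms from each of $v$ and $w$ to distance $r/4$. It also requires four arms around the pair from distance $2r$ to $L/4$. These three events are independent for large $r$. For bounded $r$ we keep only the last one.

There are $O(L^2r^2)$ pairs at distance comparable to $r$. By (11), (16) and (12),
$$|W''|\lesssim L^2\pi_4(L)\sum_{r\le L,\ r\text{ dyadic}}r^2\pi_4(r)\lesssim\big(L^2\pi_4(L)\big)^2\lesssim(W')^2.$$
So $|(\log W')'|\lesssim W'$. Since $\int W'\,dp\le1$, integration from $p_c$ to $p$ gives
$$W'(p,L)\asymp S(L)\asymp L^2\pi_4(L)\qquad(L\le M\xi(p)).\tag{17}$$

It follows that $|p-p_c|S(L)\lesssim1$ in this range. By (9), $S(L)\to\infty$. Hence $\xi(p)<\infty$ for $p\in J\setminus\{p_c\}$, and by monotonicity $\xi$ is bounded outside $J$. Together with (8) and (10), this proves (a).

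Now take $L=M\xi(p)$. A black wrapping requires a black path of diameter $L/10$. If $H$ has rank less than two, there is a white path of that diameter. By (1), $W(p,L)$ is therefore within $CM^2e^{-cM}$ of 0 or 1. The bounds in (8) at $p_c$ do not depend on $M$. For a large fixed $M$ we get $|W(p,L)-W(p_c,L)|\ge c$. Then (17) and (11) give $|p-p_c|S(\xi)\gtrsim1$. This proves the relation for $|p-p_c|$ in (c).

For (b), (17) covers all $p$ with $\xi(p)\ge L$. If $\xi=\xi(p)<L$, one of the four arms has the decaying color. By (1), (17) and (16),
$$W'(p,L)\lesssim L^2\pi_4(\xi/4)e^{-cL/\xi}\lesssim(L/\xi)^2e^{-cL/\xi}S(L).$$
When $\xi$ is bounded, which includes $p\notin J$, the last step needs only $\pi_4\le1$. So the maximum is comparable to $S(L)$, and it is attained where $\xi(p)\gtrsim L$. There, (17) gives $|p-p_c|\lesssim1/S(L)$.

### 3.2 The order parameter

Suppose $v$ is pivotal for the event defining $g$, and let $r$ be its distance from $o$. Then there are four arms from $v$ to distance $r/4$. There is also one arm from $o$ to distance $r/4$, and one from distance $2r$ to $L/4$. As above,
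$$g'\lesssim\pi_1(L)\sum_{r\le L,\ r\text{ dyadic}}r^2\pi_4(r)\lesssim g\,W'.$$
Hence $g(p,L)\asymp g(p_c,L)$ for $L\le M\xi(p)$.

At most one cluster has rank two, so $\Omega(L)\ge g(p_c,L)$. Conversely, the square of the largest cluster size is at most the number of connected ordered pairs. At $p_c$, (16) gives
$$\Omega(L)^2\le\frac1N\sum_v\pi_1(|v-o|/4)^2\lesssim\pi_1(L)^2.$$
We conclude that, at every $p\in J$,
$$\pi_1(L)\asymp\Omega(L)\qquad(L\le M\xi(p)).\tag{18}$$

### 3.3 The infinite lattice

Let $r=|v-o|$, with $C\le r\le M\xi$. Independence gives $\tau_p(v)\le\pi_1(r/4)^2$. For good shifts, we can join two such arms by black circuits and a tube, and enclose them in a disjoint white circuit. By (11),
$$\tau_p(v)\ge c\big[\pi_1(r/4)^2-o(1)\,\pi_1(r/16)^2\big]\gtrsim\pi_1(r)^2.$$
So $\tau_p(v)\asymp\Omega(r)^2$ in this range.

For $r\ge C\xi$, we have $\tau_p(v)\lesssim\pi_1(\xi)^2e^{-cr/\xi}$. Indeed, there is a long path of the decaying color: the connection itself if $p<p_c$, and a white circuit around the cluster if $p>p_c$. A piece of comparable diameter avoids the discs of radius $2\xi$ about $o$ and $v$. Apply (1) to this piece, and sum over its position and the dyadic scale of its diameter.

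Summing these bounds on $\tau_p$, with the help of (16), gives $\chi(p)\asymp\xi^2\Omega(\xi)^2$.

For $p>p_c$, we have $\theta(p)\le\pi_1(\xi)\lesssim\Omega(\xi)$. By the same white-circuit bound, the cluster of $o$ is finite and reaches distance $K\xi$ with probability at most $Ce^{-cK}\Omega(\xi)$. By monotonicity in $p$, and (16) at $p_c$, it reaches that distance with probability at least $cK^{-1/2}\Omega(\xi)$. These constants do not depend on $K$. Taking $K$ large gives $\theta(p)\gtrsim\Omega(\xi)$, which completes (c).

### 3.4 Bounds, fluctuations and cluster numbers

The bounds on $\Omega$ in (d) follow from (10), (16) and (18). For $S$, use the exploration preceding (9), with single sites in place of blocks. By (16), each site is revealed with probability
$$\lesssim L^{-1}\sum_{r\le L}\pi_1(r)\lesssim\Omega(L).$$
The total influence is at most $2S(L)$, so OSSS and (8) give $\Omega(L)S(L)\gtrsim1$. For the wrapping event $A$, the martingale argument in (5) gives
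$$pq\,S(L)=E\Big[1_A\sum_{v\text{ revealed}}(\omega_v-p)\Big]\lesssim\big(L^2\Omega(L)\big)^{1/2}.$$
This proves (d). Exploration bounds of this kind are used for other models in [23].

For (e), whose Voronoi analogue is in [24], (4) gives
$$\operatorname{Var}W^u\le N\,E\big[P^u(\text{four arms from }o\text{ to distance }L/4)^2\big].$$
Fix a large $K$. Let $F_k$ be the event that the black set in $\{2K^k\le|z-o|\le K^{k+1}\}$ has two crossing components. For large $k$ these events depend on disjoint sets of labels, and (9) bounds $P(F_k)$ below uniformly in $k$. Lemma 2 and (11) give, for $k\ge k_0(K)$,
$$E[P^u(F_k)^2]\le2P(F_k)^2\le C\,\frac{\pi_4(K^{k+1})^2}{\pi_4(K^k)^2},$$
with $C$ independent of $K$. Multiplying over $k$ yields
$$\operatorname{Var}W^u\le C_K\,C^{\log L/\log K}L^2\pi_4(L)^2.$$
Since $K$ is arbitrary, (17) gives the bound in (e). Its power-law decay follows from (d).

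For (f), a cluster of diameter at least $n$ that meets a given disc of radius $n/8$ crosses the surrounding annulus. By Lemma 3 and BKR, there are $k$ such clusters with probability at most $(1-c)^k$. Conversely, with probability at least $c^2$, there are a black circuit in $\mathcal A(z,n)$ and a white circuit in $\mathcal A(z,3n)$. Then a cluster of diameter at least $n$ lies within distance $6n$ of $z$. Covering and packing the plane with such discs gives the density $\asymp n^{-2}$. Using discs centered on the edge of the half-plane gives $\asymp n^{-1}$. $\square$

### 3.5 Consequences for the exponents

The theorem does not assume that exponents exist. Suppose that the two log-log slopes fitted in [14] converge, so that
$$S(L)=L^{y+o(1)},\qquad\Omega(L)=L^{-x+o(1)}.$$
By (c), the following exponents then exist, and $\nu$ and $\gamma$ take the same values on both sides of $p_c$.

| Quantity | Exponent | Value if $y=3/4$, $x=5/48$ |
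|---|---|---|
| $\xi(p)$ | $\nu=1/y$ | $4/3$ |
| $\theta(p)$ | $\beta=x/y$ | $5/36$ |
| $\chi(p)$ | $\gamma=(2-2x)/y$ | $43/18$ |
| $\tau_{p_c}(v)$ | $\eta=2x$ | $5/24$ |

In particular, the hyperscaling relation $2\beta+\gamma=2\nu$ and Fisher's relation $\gamma=(2-\eta)\nu$ hold at every distortion. Part (d) becomes
$$0<\beta/\nu\le\tfrac12,\qquad\beta\le1,\qquad\nu\ge1+\beta/2>1.$$
The last inequality is the strict Harris criterion [25]. Part (e) shows its effect directly: the wrapping probability of an individual distorted sample has variance at most $L^{2/\nu-2+o(1)}$.

## 4. Conclusions

We proved that percolation in distorted square, triangular and honeycomb lattices has a sharp, continuous transition and obeys the scaling relations of ordinary two-dimensional percolation, whenever $p_c<1$. The FKG inequality was replaced by a negative-moment bound for white events and by concentration over the shifts for black events.

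The finite-size scaling assumed in [14] at three parameter sets is thereby established for all distortions, and the two slopes measured there determine $\nu$, $\beta$, $\gamma$ and $\eta$. We have not proved that these slopes converge, or that they equal $3/4$ and $5/48$. A proof for all parameters would include the open case of undistorted site percolation on the square lattice.
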